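\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}{{\bm\alpha}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\gb}{{\bm\gamma}}
\newcommand{\eb}{{\bm e}}
\newcommand{\qb}{{\bm q}}
\newcommand{\Eb}{{\bm E}}
\newcommand{\one}{{\bm 1}}
\newcommand{\iL}{^{(L)}}
\newcommand{\TL}{\textup{\textbf{TL}}}
\newcommand{\UV}{\ensuremath{\mathbf B_{\bb}(\alpha_0,\theta_0)}}

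\begin{document}

\title{Translation symmetry of heat fluctuations between quantum reservoirs:
a proof by Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
Benoist, Panati and Pautrat proved that, for thermal quantum reservoirs coupled
by an ultraviolet regular interaction, the large-time cumulant generating
function of the Two-Time Measurement heats is invariant under a common shift of
its arguments. We give a short proof of their theorem, with the same
assumptions, range of parameters and constant. Conservation of energy bounds
the mean square of the total heat under a tilted law, uniformly in time, and
Jensen's inequality turns this bound into the symmetry. The tilt is a bounded
function, so weak convergence is all that is needed for the thermodynamic
limit. The proof uses no Gr\"onwall estimate, no a priori bound on exponential
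moments and no complex analysis.}

\tableofcontents

\section{Introduction}

Let two reservoirs with Hamiltonians $H_1,H_2$ and inverse temperatures
$\beta_1,\beta_2$ be coupled by an interaction $V$ during a time $t$. In the
Two-Time Measurement picture of \cite{Kur,Tas}, the heat $q_j$ received by
reservoir $j$ is the difference between the results of a final and an initial
measurement of $H_j$. Write $\chi_t(\alpha_1,\alpha_2)$ for the expectation of
$\e^{-\alpha_1q_1-\alpha_2q_2}$ in the limit of infinite reservoirs, and
$\overline\chi_+=\limsup_{t\to\infty}\frac1t\log\chi_t$. The first and second
laws of thermodynamics are reflected, respectively, in the relations
\[
\overline\chi_+(\alpha_1+\theta,\alpha_2+\theta)=\overline\chi_+(\alpha_1,\alpha_2),
\qquad
\overline\chi_+(\beta_1-\alpha_1,\beta_2-\alpha_2)=\overline\chi_+(\alpha_1,\alpha_2).
\]
The latter is the Evans--Searles symmetry, an easy consequence of time
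reversal. The former is the translation symmetry. It would be obvious if the
total heat $Q=q_1+q_2$ were bounded, as it is for a classical system with
bounded $V$. For quantum reservoirs with bounded $V$, however, $Q$ may fail to
have a fourth moment \cite{BPR}.

The translation symmetry was proposed by Andrieux, Gaspard, Monnai and Tasaki
\cite{AGMT}. Exponential moments of $Q$ alone were bounded in
\cite{BJPPP,BPR} under an ultraviolet regularity condition on $V$. Benoist,
Panati and Pautrat observed that the argument of \cite{AGMT} also requires a
condition of this kind, and they proved the symmetry under that condition.
Their main result, \cite[Theorem 3.6]{BPP}, consists of the two relations above
for any number of reservoirs. Later work in this framework, reviewed in
\cite{BBJPP}, centres on entropy production, and we know of no other proof of
the theorem.

The proof in \cite{BPP} has four steps. For finite reservoirs, the shifted
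generating function is first factorized through the imaginary-time propagators
$\e^{\theta(H_0+V)/2}\e^{-\theta H_0/2}$, where $H_0=H_1+H_2$, and these are
extracted by trace inequalities. Their conjugates are then estimated by
Gr\"onwall's lemma. Next, a real-time estimate bounds $\chi_t$ uniformly in the
size of the reservoirs. Finally, this bound and Vitali's theorem on analytic
functions give the convergence of the exponential moments in the thermodynamic
limit.

We replace these steps with the following idea. Under the law of the heats
tilted by $\e^{-\alpha_1q_1-\alpha_2q_2}$, the expectation of $\e^{-\theta Q}$
is $\chi_t(\alpha_1+\theta,\alpha_2+\theta)/\chi_t(\alpha_1,\alpha_2)$. By
Jensen's inequality, this ratio is bounded below as soon as the \emph{mean} of
$Q$ under the tilted law is bounded. Exchanging the two points then bounds it
above. So there is no exponential moment to estimate. A bound on the second
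moment of $Q$ suffices, and it comes directly from the fact that the evolution
commutes with $H_0+V$. Moreover, the same bound holds for the bounded tilt
$(\varepsilon+\e^{\alpha_1q_1+\alpha_2q_2})^{-1}$, and in this form it passes
to the thermodynamic limit by weak convergence.

Several ingredients are borrowed. The representation of the heat statistics as
a spectral measure goes back to \cite{TM}; see \cite{JOPP}. Moving $V$ across
the thermal state is the KMS argument of \cite{AGMT}. Without a tilt, the
second moment bound is well known (see \cite[\S2.2]{BPP}, and \cite{BPR} for
higher moments). Replacing an exponential weight by bounded ones is a standard
device in Agmon's decay estimates \cite{Agm}, and adding two operator
inequalities to do so is an elementary case of the interpolation of quadratic
norms \cite{Don}. What is new here, to our knowledge, is the tilted second
moment bound and the derivation of the translation symmetry from it. For the
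Evans--Searles symmetry we give the usual argument.

Section~\ref{sec:confined} describes finite systems and states the two facts we
need about them. Section~\ref{sec:limit} deduces the theorem. The two facts are
proved in Section~\ref{sec:proofs}. No result of the works cited above is used.

\section{Confined systems and a bound on the total heat}\label{sec:confined}

\subsection{Setup: the law of the heats}

We keep the terminology of \cite{BPP}. Bold letters stand for $\ell$-tuples,
with $\bm a.\bm b=\sum_ja_jb_j$, $\one=(1,\dots,1)$ and
$\|\ab\|=\max_j|\alpha_j|$. The inverse temperatures $\bb\in(0,\infty)^\ell$
are fixed throughout.

\begin{definition}
A \emph{multi-thermal confined multisystem} consists of a finite-dimensional
Hilbert space $\cH$, commuting self-adjoint operators $\Eb=(H_1,\dots,H_\ell)$,
a self-adjoint operator $V$, and the state $\rho=Z^{-1}\e^{-\bb.\Eb}$, where
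$Z=\tr\e^{-\bb.\Eb}$. We put $H_0=\one.\Eb$ and $H=H_0+V$. The system is
\emph{time-reversal invariant} if some antilinear involution $C$ of $\cH$
commutes with $H,H_1,\dots,H_\ell$.
\end{definition}

Let $U=\e^{-\ii tH}$, and let $P_\eb$ be the orthogonal projection onto the
joint eigenspace of $\Eb$ with eigenvalue $\eb\in\rr^\ell$. Measurements of
$\Eb$ at times $0$ and $t$ return $\eb$ and $\eb'$ with probability
$\tr(P_{\eb'}U\rho P_\eb U^*)$. The law $\mu_t$ of the vector of heats
$\qb=\eb'-\eb$ is therefore given by
\begin{equation}\label{eq:law}
\int f\,\dd\mu_t=Z^{-1}\sum_{\eb,\eb'}f(\eb'-\eb)\,\e^{-\bb.\eb}\,
\tr(P_{\eb'}UP_\eb U^*).
\end{equation}
The total heat and the moment generating function are
\begin{equation}\label{eq:chi}
Q(\qb)=\one.\qb,\qquad \chi_t(\ab)=\int\e^{-\ab.\qb}\,\dd\mu_t(\qb).
\end{equation}
The measure $\mathbb P_t$ of \cite{BPP} is the law of $\qb/t$, and the function
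$\chi_t$ is the same as there.

\subsection{Time reversal for confined systems}

The following is the transient fluctuation relation; see
\cite{Kur,Tas,JW,JOPP}.

\begin{proposition}\label{prop:ES}
If the system is time-reversal invariant, then for every $f:\rr^\ell\to\rr$,
\begin{equation}\label{eq:ES}
\int f(-\qb)\,\dd\mu_t(\qb)=\int f(\qb)\,\e^{-\bb.\qb}\,\dd\mu_t(\qb).
\end{equation}
\end{proposition}

\subsection{Energy conservation for confined systems}

For $\gb\in\rr^\ell$ set
\[
V_\gb=\e^{\frac12\gb.\Eb}\,V\,\e^{-\frac12\gb.\Eb},\qquad
K(\gb)=\|V_\gb\|+\|V_{\bb-\gb}\|.
\]
The next bound is the only estimate on operators that the theorem requires. It
does not assume time-reversal invariance, and its constant depends on neither
$t$ nor $\varepsilon$.

\begin{proposition}\label{prop:moment}
Let $\gb\in\rr^\ell$, $\varepsilon>0$ and
$w(\qb)=(\varepsilon+\e^{\gb.\qb})^{-1}$. If
$S\geq\max\{K(\bm 0),K(\gb)\}$, then
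\begin{equation}\label{eq:moment}
\int Q^2\,w\,\dd\mu_t\leq S^2\int w\,\dd\mu_t.
\end{equation}
\end{proposition}

\section{Multi-reservoir systems: the two symmetries}\label{sec:limit}

\subsection{Setup: the thermodynamic limit}

\begin{definition}
A \emph{multi-thermal multi-reservoir system} is a sequence, indexed by
$L\in\nn$, of multi-thermal confined multisystems with the same $\ell$ and
$\bb$. It is \emph{time-reversal invariant} if each of its terms is.
\end{definition}

Objects attached to the $L$-th term carry a superscript $(L)$. For
$\theta_0\geq\alpha_0>0$ let
\[
\cB(\alpha_0)=\{\ab\in\rr^\ell:\ab.\one=0,\ \|\ab\|<\alpha_0\},\qquad
\cD=\{\ab+\theta\one:\ab\in\cB(\alpha_0),\ |\theta|\leq\theta_0\}.
\]
The two assumptions are those of \cite{BPP}.

\begin{quote}
\textbf{Assumption} \TL: for each $t\geq0$, the functions $\chi_t\iL$ converge
pointwise on $\ii\rr^\ell$, as $L\to\infty$, to a function continuous at
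$\bm 0$.
\end{quote}
\begin{quote}
\textbf{Assumption} \UV: one has
\[
S:=\sup_L\Big(\sup_{\gb\in\cD}\|V_\gb\iL\|
+\sup_{\gb\in\cD}\|V_{\bb+\gb}\iL\|\Big)<\infty .
\]
\end{quote}
The number $S$ is called $S_\bb(\alpha_0,\theta_0)$ in \cite{BPP}.

By L\'evy's continuity theorem, \TL\ provides Borel probability measures
$\mu_t$ on $\rr^\ell$ such that $\int f\,\dd\mu_t\iL\to\int f\,\dd\mu_t$ for
every bounded continuous $f$. Applying this to $\min(f,N)$ and letting
$N\to\infty$ gives
\begin{equation}\label{eq:fatou}
\int f\,\dd\mu_t\leq\liminf_{L\to\infty}\int f\,\dd\mu_t\iL
\qquad\text{for every continuous }f\geq0.
\end{equation}
In this section $\mu_t$ is this limit. For $\ab\in\rr^\ell$ we define
$\chi_t(\ab)\in(0,+\infty]$ by \eqref{eq:chi}, and
\[
\overline\chi_+(\ab)=\limsup_{t\to\infty}\frac1t\log\chi_t(\ab)\in[-\infty,+\infty].
\]

\subsection{Symmetries of the limiting generating function}

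The statement below is \cite[Theorem 3.6]{BPP}, together with its finite-time
form.

\begin{theorem}\label{thm:main}
Let a multi-thermal multi-reservoir system satisfy \TL.
\begin{enumerate}
\item[\textup{(i)}] Under \UV, for all $\ab\in\cB(\alpha_0)$,
$\theta\in[-\theta_0,\theta_0]$ and $t\geq0$,
\begin{equation}\label{eq:main}
\e^{-|\theta|S}\chi_t(\ab)\leq\chi_t(\ab+\theta\one)\leq\e^{|\theta|S}\chi_t(\ab).
\end{equation}
In particular, $\overline\chi_+(\ab+\theta\one)=\overline\chi_+(\ab)$.
\item[\textup{(ii)}] Under time-reversal invariance,
$\chi_t(\bb-\ab)=\chi_t(\ab)$ for all $\ab\in\rr^\ell$ and $t\geq0$. In
particular, $\overline\chi_+(\bb-\ab)=\overline\chi_+(\ab)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\gb\in\cD$, $\varepsilon>0$ and
$w(\qb)=(\varepsilon+\e^{\gb.\qb})^{-1}$. Since $\cD$ contains $\bm 0$ and
$\pm\gb$, both $K\iL(\bm 0)$ and $K\iL(\gb)$ are at most $S$. Thus
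\eqref{eq:moment} holds for every $\mu_t\iL$. It then holds for $\mu_t$: the
right side converges because $w$ is bounded and continuous, and
\eqref{eq:fatou} applies to the left side.

Hence, under the probability measure proportional to $w\,\dd\mu_t$, the
variable $Q$ is integrable with mean in $[-S,S]$. For any $\theta\in\rr$, the
bound $\e^{-\gb.\qb}\geq w(\qb)$ and Jensen's inequality give
\[
\chi_t(\gb+\theta\one)\geq\int\e^{-\theta Q}\,w\,\dd\mu_t
\geq\e^{-|\theta|S}\int w\,\dd\mu_t .
\]
As $\varepsilon\downarrow0$, the last integral increases to $\chi_t(\gb)$ by
monotone convergence. So
$\chi_t(\gb+\theta\one)\geq\e^{-|\theta|S}\chi_t(\gb)$. Taking for
$(\gb,\theta)$ the pairs $(\ab,\theta)$ and $(\ab+\theta\one,-\theta)$ gives
the two halves of \eqref{eq:main}.

(ii) If $f$ is continuous with compact support, both integrands in
\eqref{eq:ES} are bounded and continuous, so \eqref{eq:ES} passes to the limit
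$L\to\infty$. Such functions determine a locally finite Borel measure on
$\rr^\ell$. Hence $\mu_t$ satisfies \eqref{eq:ES} for every Borel $f\geq0$, and
we take $f(\qb)=\e^{\ab.\qb}$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:main} uses only the bound $K\iL\leq S$ at the three
points $\bm 0$, $\ab$ and $\ab+\theta\one$. Under this condition it holds for
any $\ab\in\rr^\ell$ and $\theta\in\rr$. For a constant sequence of systems we
recover \cite[Proposition 2.7]{BPP}.
\end{remark}

\begin{remark}
We did not need to know that $\chi_t(\gb)$ is finite, or that it is the limit
of $\chi_t\iL(\gb)$. For this reason the endpoints $\theta=\pm\theta_0$ require
no separate treatment. The quantities in \textup{(i)} are in fact finite; see
Remark~\ref{rem:finite}.
\end{remark}

\subsection{Heat conservation}

The large deviation statements \cite[Theorems 3.10 and 3.11]{BPP} follow at
once. For $\bm s\in\rr^\ell$ let
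$\bar I(\bm s)=\sup_{\ab\in\rr^\ell}\big(-\ab.\bm s-\overline\chi_+(\ab)\big)$.

\begin{corollary}
Let a multi-thermal multi-reservoir system satisfy \TL. Under \UV, one has
$\bar I(\bm s)\geq\theta_0|\bm s.\one|$ and, for every $t>0$ and every Borel
set $B\subset\rr^\ell$,
\[
\mu_t(\qb/t\in B)\leq2\exp\Big(\theta_0S-t\,\theta_0\inf_{\bm s\in B}|\bm s.\one|\Big).
\]
Under time-reversal invariance, one has $\bar I(\bm s)=\bar I(-\bm s)-\bb.\bm s$.
\end{corollary}

\begin{proof}
At $\ab=\bm 0$, \eqref{eq:main} reads
$|\log\chi_t(\pm\theta_0\one)|\leq\theta_0S$. Testing the supremum that defines
$\bar I$ at $\pm\theta_0\one$ gives the first claim. The second is Markov's
inequality for $\e^{\theta_0|Q|}$, whose mean is at most $2\e^{\theta_0S}$. For
the third, substitute $\bb-\ab$ for $\ab$ in the supremum.
\end{proof}

\section{Proofs for confined systems}\label{sec:proofs}

We return to a single confined multisystem and fix $t$.

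\subsection{Proof of Proposition \ref{prop:ES}}

Each $P_\eb$ is a real polynomial in the $H_j$, so $CP_\eb C=P_\eb$. Also
$CUC=U^*$, and $\tr(CAC)=\overline{\tr A}$ for every linear operator $A$. The
trace in \eqref{eq:law} is real, and therefore
\[
\tr(P_{\eb'}UP_\eb U^*)=\tr(P_{\eb'}U^*P_\eb U)=\tr(P_\eb UP_{\eb'}U^*).
\]
Exchanging $\eb$ and $\eb'$ in \eqref{eq:law} gives \eqref{eq:ES}. \qed

\subsection{Proof of Proposition \ref{prop:moment}}

We work in the Hilbert space of operators on $\cH$, with inner product
$\langle X,Y\rangle=\tr(X^*Y)$ and norm $\|X\|_2$. On this space, left or right
multiplication by $A$ has norm at most $\|A\|$. The maps
$X\mapsto P_{\eb'}XP_\eb$ are mutually orthogonal projections that sum to the
identity. We let a function $f$ of $\qb$ act as the diagonal operator
\[
\hat fX=\sum_{\eb,\eb'}f(\eb'-\eb)\,P_{\eb'}XP_\eb .
\]
Then $\hat QX=[H_0,X]$, and \eqref{eq:law} reads
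\[
\int f\,\dd\mu_t=\langle\xi,\hat f\xi\rangle,\qquad\text{where }\xi=U\rho^{1/2}.
\]
Since $U$ commutes with $H_0+V$, we have $[H_0,U]=UV-VU$. Since $\rho$ commutes
with $H_0$ and $V\rho^{1/2}=\rho^{1/2}V_\bb$, it follows that
\begin{equation}\label{eq:firstlaw}
\hat Q\xi=W\xi,\qquad\text{where }WX=XV_\bb-VX .
\end{equation}

The function $\e^{\frac12\gb.\qb}$ acts as the positive definite operator
$GX=\e^{\frac12\gb.\Eb}X\e^{-\frac12\gb.\Eb}$, and
\[
G^{-1}WG\,X=XV_{\bb-\gb}-V_{-\gb}X .
\]
As $V_{-\gb}=V_\gb^*$, we get $\|G^{-1}WG\|\leq K(\gb)\leq S$. Likewise
$\|W\|\leq K(\bm 0)\leq S$. These two bounds are equivalent to
\[
WG^2W^*\leq S^2G^2\qquad\text{and}\qquad WW^*\leq S^2 .
\]
Add $\varepsilon$ times the second to the first. Since
$\varepsilon+G^2=\hat w^{-1}$, the result is
$W\hat w^{-1}W^*\leq S^2\hat w^{-1}$, that is,
$\|\hat w^{1/2}W\hat w^{-1/2}\|\leq S$. By \eqref{eq:firstlaw},
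\[
\int Q^2\,w\,\dd\mu_t=\|\hat w^{1/2}W\xi\|_2^2
\leq S^2\|\hat w^{1/2}\xi\|_2^2=S^2\int w\,\dd\mu_t ,
\]
which is \eqref{eq:moment}. \qed

\begin{remark}\label{rem:finite}
Theorem~\ref{thm:main} is now proved. For completeness we recall why
$\overline\chi_+$ is finite on $\cD$; this is the bound of
\cite[Proposition 2.6]{BPP}. The operator $X_t=G^{-1}\xi$ satisfies
$\|X_t\|_2^2=\chi_t(\gb)$ and $\ii\partial_tX_t=(H_0+V_{-\gb})X_t$. Hence
$\partial_t\log\chi_t(\gb)\leq2\|V_\gb\|$ for a confined system. Under \TL\ and
\UV, \eqref{eq:fatou} then gives $\chi_t(\gb)\leq\e^{2tS}$ in the thermodynamic
limit, for all $\gb\in\cD$. Since $\chi_t(\gb)\chi_t(-\gb)\geq1$ by the
Cauchy--Schwarz inequality, $|\overline\chi_+|\leq2S$ on $\cD$.
\end{remark}

\end{document}
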